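\documentclass[aps,prl,twocolumn,floatfix,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Reaching Localized, Non-Ergodic Extended and Ergodic Phases with a Single Local Rewriting Rule in a Quantum Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has indicated that a quantum graph grown by a local rewriting rule can be tuned from a localized to a non-ergodic extended phase, and has left open whether such a rule can also reach an ergodic metal. Here we give a local rule for which all three phases can be proved. The graphs grow from a fixed seed and have bounded mean degree, and the Hamiltonian contains only unit hoppings with random phases. Increasing the range of the shortcuts added by the rule delocalizes the eigenstates. A growth parameter $\mu$ then drives a second transition, exactly at $\mu=1$. Below it the eigenstates occupy a fraction of the nodes of order $(1-\mu)^2$. Above it their fractal dimension is $1/(1+2\log_2\mu)$, while adjacent eigenstates still overlap, as in the Rosenzweig-Porter model. The proof of delocalization uses no tree recursion and allows short loops.
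\end{abstract}

\maketitle

Anderson localization \cite{anderson} on graphs owes much of its present prominence to many-body localization, where Fock space is pictured as a sparse graph \cite{agkl,tm21}. Three kinds of eigenstates figure in that discussion. On a graph of $N$ nodes, a localized state occupies a bounded number of nodes, an ergodic state a finite fraction of them, and a non-ergodic extended (NEE) state about $N^D$, with $0<D<1$. All three occur in the Rosenzweig-Porter model \cite{kravtsov}, where they have been established rigorously \cite{soosten,ceh}. That model, however, is fully connected, and its couplings are rescaled with $N$.

For sparse graphs, proofs of delocalization were long centered on trees \cite{klein,aw} and on locally tree-like graphs \cite{as,liu,oai1}. They have recently reached lattices with short loops \cite{becker,oai2,finite}. Non-ergodic states have been proved to exist outside the spectral bulk of Erd\H{o}s-R\'enyi graphs of logarithmic degree \cite{adk}. Field-theoretic, cavity and numerical studies also find them on Cayley trees and weighted random graphs \cite{tm16,cugliandolo}. In each of these works the graph is specified as a whole.

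Berkovits \cite{berkovits} proposed instead to assemble the graph by a local rewriting rule, which inserts $q$ nodes and a shortcut of range $d$. Exact diagonalization up to $N=2^{15}$ pointed to a transition from a localized to an NEE phase as $d$ increases, and he asked whether a modified rule could span the localized, NEE and ergodic phases. A later numerical study of clusters grown by aggregation found a transition at which a sub-extensive number of critical states appears \cite{utesov}. To our knowledge the question has remained open, and the evidence for these transitions is numerical only.

Here we answer the question affirmatively, with a proof. We keep the Hamiltonian of Ref.~\cite{berkovits} and the role of $d$, but change the rule. It combines shortcuts with the node doubling of Bilu and Linial \cite{bilu} and with pendant stars, whose tendency to concentrate eigenfunctions is known from star graphs \cite{bkw}. The mechanism of delocalization is that of rare resonances, due to Aizenman and Warzel \cite{aw} and carried to a lattice with loops in Ref.~\cite{becker}. The new step is a covariance estimate which turns resonances into a Green function that does not decay at all. This determines the number of occupied nodes up to a bounded factor.

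The graph is made of hubs, each carrying a bush. A bush of size $B$ consists of $qB$ nodes attached to the hub, called stalks. Each stalk is attached to one corner of each of its own $B$ triangles, called buds. The seed is a tetrahedron of four hubs with bushes of size $B_0$, and its six edges form the backbone. The following steps are iterated, at all hubs in parallel: (i) Erase the shortcuts, if any, and split each hub into two daughters, each with a copy of the bush; (ii) Replace each backbone edge by two edges pairing the daughters of its ends, parallel or crossed according to an independent fair coin; (iii) Prune or extend each bush from size $B$ to size $\lfloor\mu B\rfloor+B_0$; (iv) Add a shortcut between any two hubs whose backbone distance is between $2$ and $d$. For non-integer $d>1$, pairs at distance $\lceil d\rceil$ are also joined, with probability $d-\lfloor d\rfloor$. Every step acts within a bounded distance of a hub.

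After $m$ iterations there are $M=2^{m+2}$ hubs. A hub and its bush form a cell of $n=1+qB+3qB^2$ nodes, so $N=Mn$. Each hub is adjacent to at most $\Delta=6\cdot2^d$ other hubs. The mean degree stays bounded for every $\mu$, and for $\mu<1$ so does the maximal degree. Step (ii) disconnects a connected backbone with probability $2^{-(M/2+1)}$. These probabilities add up to less than $1/6$, and we discard such histories.

As in Ref.~\cite{berkovits}, the Hamiltonian is
\begin{equation}
H=\sum_{\text{edges }uu'}\left(t_{uu'}\hat c^\dagger_u\hat c_{u'}+\text{h.c.}\right),
\end{equation}
where the $t_{uu'}$ are independent and uniform on the unit circle. We fix a finite union $I$ of closed intervals in $(-2,2)\setminus\{\pm1\}$ and study the eigenstates $\psi_j$ with energy $E_j\in I$. Deleting the hubs and stalks, at most a fraction $1/B$ of the nodes, leaves triangles whose levels follow the arcsine law on $[-2,2]$. By interlacing, $I$ therefore holds a fraction of the spectrum as close to one as desired, once $I$ and $B_0$ are large enough.

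Let $S_\alpha(\psi)$ be the least number of nodes that carry a weight $\alpha$ of $|\psi|^2$, and let $W_y(\psi)$ be the weight of the cell of hub $y$. We write $X\lesssim Y$ if
\[
\lim_{L\to\infty}\limsup_{m\to\infty}\Pr(X>LY)=0,
\]
and $X\asymp Y$ if also $Y\lesssim X$. Probabilities and averages $\langle\ldots\rangle$ refer to the phases, and unspecified hubs and buds are drawn uniformly. For a property of eigenstates, $\Pr$ is $1/N$ times the mean number of eigenstates in $I$ having it.

Our result is the following. \emph{There are constants $B_0,c_0,C_0$, depending only on $I$, such that for every integer $q\ge C_0$, all $d\ge1$, $\mu\ge0$ and $0<\alpha<1$, and almost every connected history,}
\begin{align}
S_\alpha&\asymp1 &&\text{if } 2^d\le c_0\,q/\ln q,\label{loc}\\
S_\alpha&\asymp M &&\text{if } C_0\,q\ln^4q\le 2^d\le q^{3/2}.\label{ext}
\end{align}
\emph{In the second case one also has}
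\begin{equation}\label{overlap}
W_y\gtrsim \frac1M,\qquad \sum_u|\psi_j(u)\psi_{j+1}(u)|\gtrsim1 .
\end{equation}
\emph{All these estimates are uniform in $\mu$.}

For large $q$ the insulator thus gives way to an extended phase within $O(\ln\ln q)$ of $d=\log_2q$. By step (iii), $B$ saturates near $B_0/(1-\mu)$ for $\mu<1$, grows linearly for $\mu=1$, and grows as $\mu^m$ for $\mu>1$. Equation (\ref{ext}) then becomes
\begin{equation}\label{phases}
S_\alpha\asymp
\begin{cases}
(1-\mu)^2N, & \mu<1,\\
N/\ln^2N, & \mu=1,\\
N^{D},\quad D=\dfrac{1}{1+2\log_2\mu}, & \mu>1.
\end{cases}
\end{equation}
The extended phase is ergodic for $\mu<1$ and NEE for $\mu>1$. By Eq.~(\ref{overlap}), the NEE states reach almost every cell, and neighbors in energy overlap although each occupies a vanishing fraction of the graph. This overlap is the feature probed by the correlation function $KL_1$ in Ref.~\cite{berkovits}.

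The proof first shows that the backbone is an expander, and then reduces the bushes to a random potential on the hubs. Next it determines the Green function at a fixed energy in both regimes, and finally it passes to eigenstates. Below, $c$ and $C$ are positive constants depending only on $I$. We allow $E\in I$ and $B\ge B_0$ to vary arbitrarily with $m$, which makes the estimates uniform in both.

We begin with the backbone. Step (ii) is a random 2-lift, which keeps the old adjacency eigenvalues and adds those of a randomly signed adjacency matrix \cite{bilu}. We use a theorem of Mohanty, O'Donnell and Paredes \cite{mop}: if a 3-regular graph on $M$ vertices has at most one cycle in every ball of radius $r\gg(\ln\ln M)^2$, then the signed matrix has norm at most $2\sqrt2+o(1)$, except with probability polynomially small in $M$.

To check its hypothesis, take $r=\lceil\sqrt m\rceil$. A ball with two cycles contains a walk of length $\ell\le8r+4$ whose trace has two independent cycles. The projection of this trace to each earlier backbone also has at least two, since covering maps are injective on fundamental groups. Fix one of the $4\cdot3^\ell$ walks on the seed and one of the $2^m$ descendants of its starting point, and follow the lifted trace through the iterations. It gains vertices at most $\ell$ times. At every other iteration each of its cycles must receive an even number of crossed edges, which has probability at most $1/4$. The hypothesis thus fails with probability at most
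\[
\sum_{\ell\le8r+4}4\cdot3^\ell\,2^m\,m^\ell\,4^{\ell-m}=2^{-m+o(m)}.
\]
By the Borel-Cantelli lemma, the new eigenvalues are almost surely bounded in modulus by $2\sqrt2+o(1)$. In particular, the connected backbones have a spectral gap bounded below uniformly in $m$.

Let $P$ be the transition matrix of $k=\lfloor d\rfloor$ non-backtracking steps on the backbone. It is symmetric and stochastic, and by step (iv) it connects only equal or adjacent hubs. It is a polynomial in the backbone adjacency matrix, whose value at $2\sqrt2\,\xi$ is $2^{-k/2}[2U_k(\xi)-U_{k-2}(\xi)]/3$, with $U_k$ the Chebyshev polynomials. For $|\xi|\le1$ its modulus is at most $(k+1/3)2^{-k/2}$. Choose a sufficiently late iteration, and call the descendants of each of its hubs a block. The number of blocks is then fixed. The projection $\Pi$ that averages over each block commutes with $P$, and
\begin{equation}\label{lambda}
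\|P(1-\Pi)\|\le\lambda=(k+1)2^{-k/2}.
\end{equation}

We next eliminate the bushes. Let $G=(E-H)^{-1}$, and identify a bud $b$ with its attached corner. Its flux $\theta_b$ is uniform. Successive Schur complements at a bud $b$, a stalk $s$ and a hub $x$ give
\begin{gather}
z_b=\frac{E^3-3E-2\cos\theta_b}{E^2-1},\nonumber\\
\zeta_s=E-\sum_{b\in s}\frac1{z_b},\qquad v_x=E-\sum_{s\in x}\frac1{\zeta_s}.\label{schur}
\end{gather}
On the hubs, $G=(v-T)^{-1}$, where $T$ is the hopping between hubs and the $v_x$ are independent. A solution of the Schr\"odinger equation in the bush, with unit amplitude at $x$, has weight $v_x'=dv_x/dE$ in the cell. Likewise $1\le z_b'\le C$. We claim that the density $\rho$ of $v_x$ satisfies
\begin{equation}\label{rho}
\rho\le \frac Cq,\quad \min_{[-2q,2q]}\rho\ge \frac cq,\quad \langle|v_x/q|^{1/2}\rangle\le C .
\end{equation}

Suppose that $Z$ has a density $g$ which is positive and Lipschitz near zero. Splitting off $g(0)$ gives, for small $\omega$,
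\[
\langle e^{i\omega/Z}\rangle=1-\pi g(0)|\omega|+i\beta\omega+O(\omega^2|\ln|\omega||),
\]
where $\beta$ is the principal value of $\langle1/Z\rangle$. The mean of many independent copies of $1/Z$ therefore approaches a Cauchy law of width $\pi g(0)$ and center $\beta$. Its characteristic function differs from one by at most $C|\omega|$, which bounds its moment of order $1/2$.

Take first $Z=z_b$. It has an arcsine density with zero inside its support, since $|E^3-3E|<2$ on $I$. The density of $1/Z$ has only inverse square-root singularities, so $\langle e^{i\omega/Z}\rangle=O(|\omega|^{-1/2})$. Fourier inversion then gives uniform convergence of the density of the mean and of its derivative. Hence, for $B\ge B_0$, $\zeta_s/B$ has a bounded Lipschitz density that exceeds $c$ on $[-3,3]$, even if one or two buds are omitted.

Take next $Z=\zeta_s/B$. The density of $1/Z$ is bounded in $L^{5/4}$, because $\int g(z)^{5/4}|z|^{1/2}dz\le C$. Its characteristic function is therefore bounded in $L^5$, by the Hausdorff-Young inequality. As these laws are also tight, its modulus is uniformly below one away from $\omega=0$. Fourier inversion applies again. Since $(E-v_x)/q$ is the mean of $qB$ copies of $1/Z$, Eq.~(\ref{rho}) follows.

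Thus the hubs see disorder of strength $q$, whatever the value of $B$. The size of the bush enters instead through the weight of the cell,
\begin{equation}\label{vprime}
v_x'=1+\sum_s\zeta_s'/\zeta_s^2\gtrsim B^2 .
\end{equation}
To see this, let $1\le L\le B$ and fix a small $\delta$. By inclusion-exclusion over its buds, a stalk has both $|\zeta_s|\le L$ and some $1/z_b\in[B,(1+\delta)B]$ with probability at least $(c\delta-C\delta^2)L/B$. Such a stalk contributes at least $B^2/L^2$ to $v_x'$. There are $qB$ independent stalks, so $\Pr(v_x'<B^2/L^2)\le e^{-cL}$. For $L>B$ this probability vanishes.

We now collect some local estimates for the hub network. A superscript $(y)$ denotes deletion of hub $y$. Put $\varphi_y(x)=\sum_aG^{(y)}_{xa}t_{ay}$, summed over the hubs adjacent to $y$, and $\varphi_y(y)=1$. Then
\begin{gather}
G_{yy}=\frac1{v_y-\sigma_y},\qquad \sigma_y=\sum_{a,a'}t_{ya}G^{(y)}_{aa'}t_{a'y},\nonumber\\
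G_{xo}=G^{(y)}_{xo}+\varphi_y(x)\,G_{yy}\,\varphi_y(o)^*,\label{rankone}
\end{gather}
where $\sigma_y$ and $\varphi_y$ do not depend on $v_y$. Almost surely no entry $G_{xo}$ vanishes, since the expansion at large $v$ shows that it is a nonzero rational function of the $v$'s. The $v$'s and phases within two edges of $y$ will be called local. Equations (\ref{sigma})--(\ref{gain}) below hold upon averaging over the local variables alone, with all others fixed.

Let $Q$ be the restriction of $G$ to $j$ hubs, possibly after deleting others. Then $Q^{-1}$ is the diagonal matrix of their $v$'s plus a Hermitian matrix independent of these. By Wegner's estimate \cite{wegner}, the mean density of its $j$ eigenvalues is at most $Cj/q$. For $0<\nu<1$ this gives
\begin{equation}\label{block}
\langle\operatorname{Tr}|Q|^\nu\rangle\le j\gamma_\nu,\qquad \gamma_\nu=\frac{Cq^{-\nu}}{1-\nu}.
\end{equation}
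Assume from here that $d$ lies in the range of Eq.~(\ref{ext}), and take for $Q$ the restriction of $G^{(y)}$ to the neighbors of $y$. The average of $|\sigma_y|$ over the phases $t_{ay}$ is at most $\operatorname{Tr}|Q|$, and $(\operatorname{Tr}|Q|)^\nu\le\operatorname{Tr}|Q|^\nu$. Therefore
\begin{equation}\label{sigma}
\langle|\sigma_y/q|^{7/8}\rangle\le C\Delta q^{-7/4}\le Cq^{-1/4}.
\end{equation}
For a neighbor $x$ of $y$, $\varphi_y(x)$ equals $G^{(y)}_{xx}t_{xy}$ plus a term independent of $t_{xy}$. Averaging over this phase first, we get
\begin{equation}\label{hop}
\langle|q\varphi_y(x)|^{-1/2}\rangle\le C\langle|(v_x-\sigma^{(y)}_x)/q|^{1/2}\rangle\le C .
\end{equation}

Fix $p$ with $q^{-2}\le p\le q^{-1}$, and call $y$ resonant if $|v_y-\sigma_y|\le pq$. If $|\sigma_y|\le q$, the probability $p_y$ of this event with respect to $v_y$ lies between $cp$ and $Cp$. In that case set $R_y=\mathbf 1\{y\text{ resonant}\}/p_y-1$, and otherwise set $R_y=0$. Then $R_y$ has zero mean with respect to $v_y$, and $1+R_y\ge0$. At resonance $\ln|G_{yy}|\ge-\ln(pq)$, whereas its mean over $v_y$ is at most $C-\ln q$. By Eq.~(\ref{sigma}), $|\sigma_y|>q$ has probability at most $Cq^{-1/4}$. It follows that
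\begin{equation}\label{res}
\langle R_y\ln|G_{yy}|\rangle\ge\ln\frac1p-C,\qquad\langle R_y^2\rangle\le \frac Cp .
\end{equation}

A resonance is passed on to the neighbors. By Eq.~(\ref{rankone}), for any hub $o$ the ratio $G_{xo}/G_{yo}$ is an affine function of $v_y$, equal to $\varphi_y(x)$ at $v_y=\sigma_y$. Let $v_*$ be its zero, which may be complex or infinite. Then $\ln|G_{yo}/G_{xo}|\le\ln q+X$, where
\[
X=\ln_+\frac1{|q\varphi_y(x)|}+\ln\left(1+\frac{|v_y-\sigma_y|}{|v_y-v_*|}\right).
\]
Equations (\ref{rho}), (\ref{sigma}) and (\ref{hop}) give $\langle X^4\rangle\le C$. Also $\langle(1+R_y)X\rangle\le C$. Indeed, the first term of $X$ does not involve $v_y$, and conditionally on resonance $v_y$ has density at most $C/(pq)$ and lies within $pq$ of $\sigma_y$. Write $f(u,o)=\ln|G_{uo}|$, and let $h(u)$ be its average over the hubs $o$. Using also the bound with $x$ and $y$ exchanged, we obtain
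\begin{gather}
\langle|f(x,o)-f(y,o)|^4\rangle\le C\ln^4q,\label{grad}\\
\langle(1+R_y)[h(x)-h(y)]\rangle\ge-\ln q-C.\label{gain}
\end{gather}

We come to the central claim: for two random hubs $u$ and $o$,
\begin{equation}\label{order}
|G_{uo}|\gtrsim1 .
\end{equation}
The idea is that a resonance raises $h$ at the neighboring hubs by $\ln(1/pq)$. On a good expander such a correlation with the neighbors requires a correlation with the whole graph, which a decaying Green function cannot supply.

Let $F$ be the average of $h$ over the hubs. The function $f$ is symmetric. Applying the Poincar\'e inequality of the backbone in each argument, with Eq.~(\ref{grad}), shows that
\begin{equation}\label{var}
\langle[f(u,o)-F]^2\rangle\ \text{ is bounded uniformly in } m.
\end{equation}
So if Eq.~(\ref{order}) fails, there is a subsequence with $\Lambda\to\infty$ along which $\Pr(F\le-\Lambda)$ stays above a positive constant. Let $\chi$ equal $1$ for $F\le-\Lambda$ and $0$ for $F\ge1-\Lambda$, with linear interpolation. We derive a contradiction by showing that $\langle\chi\rangle\to0$.

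Choose $y$ at random and resample either $v_y$ or all the local variables, marking new quantities with a tilde. On the hubs, the matrix $K=G^{-1}-\tilde G^{-1}$ is supported within two edges of $y$, and
\[
\tilde G-G=G\,(K+K\tilde GK)\,G .
\]
The middle factor has boundedly many nonzero entries, all $\lesssim1$ by Eqs.~(\ref{rho}) and (\ref{block}). By Eq.~(\ref{var}), $|G_{ua}|$, $|G_{ao}|$ and $|G_{uo}|$ are all $\asymp e^F$ for the hubs $a$ near $y$. Hence $|\tilde G_{uo}/G_{uo}-1|\lesssim e^F$, and $\tilde f(u,o)-f(u,o)\to0$ in probability on the event $\chi>0$. A function with bounded variance that is small on all but a small fraction of its domain has a small mean. By Eq.~(\ref{var}) again, all block averages of $\tilde h-h$ therefore tend to zero in probability on this event. By symmetry the same holds on $\tilde\chi>0$. In particular $\tilde\chi-\chi\to0$ in probability.

This has two consequences. First, suppose that $Z_y$ has a bounded second moment, and that its average over the local variables is always at least a constant $\kappa$. Replacing $\chi$ by $\tilde\chi$, which does not depend on the original local variables, gives
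\begin{equation}\label{factor}
\langle\chi Z_y\rangle\ge\kappa\langle\chi\rangle-o(1).
\end{equation}
The same applies to upper bounds. Second, consider
\[
\Xi_y=h(y)-\ln|G_{yy}|-(P\Pi h)(y),
\]
which has a bounded second moment. Its first two terms combine into the average of $\ln|\varphi_y(o)|$ over $o$, which does not involve $v_y$. Resampling $v_y$ thus changes $\chi\Xi_y$ by $o(1)$ in probability, and hence in mean. Since $R_y$ is bounded and has zero mean with respect to $v_y$,
\begin{equation}\label{null}
\langle\chi R_y\Xi_y\rangle=\langle R_y(\chi\Xi_y-\tilde\chi\tilde\Xi_y)\rangle\to0 .
\end{equation}

Let $(\cdot,\cdot)$ be the scalar product of functions on the hubs, divided by $M$. Since $(1,Ph-h)=0$, we have the identity
\begin{align}
(R,P(1-\Pi)h)={}&(1+R,Ph-h)\nonumber\\
&+(R,\ln|G_{yy}|)+(R,\Xi).\label{identity}
\end{align}
Multiply it by $\chi$ and average. By Eqs.~(\ref{res}), (\ref{gain}), (\ref{factor}) and (\ref{null}), the right side gives at least $[\ln(1/pq)-C]\langle\chi\rangle-o(1)$. By Eq.~(\ref{lambda}), the left side is at most $\lambda\|R\|\,\|(1-\Pi)h\|$. As $\lambda\le1/2$ in the present range,
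\[
\|(1-\Pi)h\|^2\le\frac1M\sum_{x,y}P_{xy}[h(x)-h(y)]^2 .
\]
The Cauchy-Schwarz inequality, with Eqs.~(\ref{res}), (\ref{grad}) and (\ref{factor}), then bounds its weighted average by $C\lambda p^{-1/2}\ln q\,\langle\chi\rangle+o(1)$. Altogether
\begin{equation}\label{final}
\left[\ln\frac1{pq}-C_1-\frac{C_1\lambda\ln q}{\sqrt p}\right]\langle\chi\rangle\le o(1),
\end{equation}
with $C_1$ depending only on $I$. Take $p=e^{-C_1-2}/q$. In the range of Eq.~(\ref{ext}), $\lambda^2q\ln^2q\le C/C_0$, so the bracket exceeds one for large $C_0$. Thus $\langle\chi\rangle\to0$, which proves Eq.~(\ref{order}).

To pass to eigenstates we use spectral averaging \cite{wegner,sw}, now for arbitrary $d$. An eigenstate in $I$ obeys $|\psi(s)|=|z_b\psi(b)|$ for each bud of a stalk $s$. The equation at the stalk then gives $|\psi(x)|^2\le CB\sum_{b\in s}|\psi(b)|^2$. Averaging over the $qB$ stalks, we find
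\begin{equation}\label{buds}
W_x\le C\sum_{b\in x}|\psi(b)|^2 .
\end{equation}

Fix a bud $b$ on stalk $s$ of hub $x$, and write $G_{bb}=1/(z_b-\sigma_b)$. Let $w_y$ be the weight of the vector $G|b\rangle/G_{bb}$ in cell $y$, omitting the two outer corners of $b$, and let $Y=\sum_yw_y$. Neither $\sigma_b$ nor $w_y$ depends on $\theta_b$. The eigenvalues with $\psi(b)\ne0$ are the roots of $z_b=\sigma_b$. Almost surely they avoid the spectrum of the graph without the bud, and so are simple, with $|\psi(b)|^{-2}=z_b'-\sigma_b'$. At such a root, up to bounded factors, $|\psi(b)|^2$ equals $1/Y$ and $W_y$ equals $w_y/Y$.

Let $g$ now be the density of $z_b$, and let $\mathcal A(E)$ be any event independent of $\theta_b$. Changing variables from $\theta_b$ to the root gives, for $J\subset I$,
\begin{align}
\Big\langle\sum_{E_j\in J}|\psi_j(b)|^2\mathbf 1_{\mathcal A(E_j)}\Big\rangle
&=\int_J\langle g(\sigma_b)\mathbf 1_{\mathcal A(E)}\rangle\,dE\nonumber\\
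&\le C\int_J\Pr[\mathcal A(E)]^{1/3}dE.\label{transfer}
\end{align}
The last step is H\"older's inequality with $\langle g(\sigma_b)^{3/2}\rangle\le C$. This bound holds because $g$ has only inverse square-root singularities, located away from zero, while the other buds of $s$ give $1/\sigma_b$ a density of at most $C/B$. Summing Eq.~(\ref{transfer}) over $b$ and dividing by $N$ shows that an event which is rare at each fixed energy involves only a small part of the bud weight of a typical eigenstate.

Equations (\ref{buds}) and (\ref{transfer}) bound the mean density of states by $CN$. The mean local density of states at a hub is at most $\sup\rho\le C$, by Fatou's lemma and the formula
\[
\sum_{E_j\in J}|\psi_j(x)|^2=\lim_{\epsilon\to0}\frac1{2\epsilon}\int_J\mathbf 1\{|v_x-\sigma_x|<\epsilon\}\,dE .
\]
Both bounds hold in a neighborhood of $I$. Now $\|G|x\rangle\|^2=\sum_j|\psi_j(x)|^2/(E-E_j)^2$. A level lies within $\delta/N$ of $E$ with probability at most $C\delta$, and the remaining terms have mean at most $CN/\delta$. Taking $\delta=L^{-1/2}$ yields
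\begin{gather}
\Pr\Big(\sum_y|G_{yx}|^2v_y'>LN\Big)\le CL^{-1/2},\label{upper}\\
\Pr\big(|G_{yy}|^2v_y'>Ln\big)\le CL^{-1/2}.\label{cell}
\end{gather}
The second line is the same argument for a single cell with a fixed potential $\sigma_y$ at its hub. It therefore holds with all phases outside that cell fixed.

To express $w_y$ through the hubs, note that $G|b\rangle$ is the sum of $G^{(x)}|b\rangle$ and, up to a phase, $G|x\rangle/(z_b\zeta_s)$. The first vector lives on $s$ and its buds, and has norm at most $(\sqrt{z_b'}+\sqrt{\zeta_s'}/|\zeta_s|)/|z_b|$. The densities found above give $|z_b|\asymp|G_{bb}|\asymp1$ and $|\zeta_s|\asymp B$. Also $\zeta_s'\le1+C\sum_{b'\in s}z_{b'}^{-2}\lesssim B^2$. With Eq.~(\ref{cell}), we conclude that
\begin{equation}\label{w}
w_x\lesssim1,\qquad w_y\asymp|G_{yx}|^2v_y'/B^2\quad(y\ne x),
\end{equation}
with the same proportionality factor for all $y\neq x$.

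In the range of Eq.~(\ref{loc}) we apply the fractional moment method \cite{am}, with $\nu=1-1/\ln q$. Then $\Delta\gamma_\nu\le1/2$ for small $c_0$. Iterate the identity $G_{yx}=G_{yy}\sum_at_{ya}G^{(y)}_{ax}$, using Eq.~(\ref{cell}) at the first hub and Eq.~(\ref{block}) at each later one. This gives
\[
\big\langle(|G_{yx}|^2v_y')^{\nu/2}\big\rangle\le\frac{Cn^{\nu/2}}{1-\nu}\sum_{\text{paths }y\to x}\gamma_\nu^{\text{length}} .
\]
At most $\Delta^\ell$ paths of length $\ell$ end at $x$. Hence $\sum_y2^{\operatorname{dist}(x,y)}w_y\lesssim1$, so the weight decays exponentially and $Y\asymp1$. In the range of Eq.~(\ref{ext}), on the other hand, Eqs.~(\ref{vprime}), (\ref{order}) and (\ref{w}) give $w_y\gtrsim1$ for a random cell $y$, while Eq.~(\ref{upper}) gives $Y\lesssim M$. Thus $Y\asymp M$.

The result now follows from Eq.~(\ref{transfer}). Put $S=1$ in the first range and $S=M$ in the second, and call a bud heavy if $|\psi(b)|^2\ge1/(LS)$. There are at most $LS$ heavy buds. For large $L$, the other buds carry an arbitrarily small weight in all but an arbitrarily small fraction of the eigenstates. By Eq.~(\ref{buds}) and the relations preceding it, so do the stalks and hubs that have no heavy bud. At most $5LS$ nodes remain, and so $S_\alpha\lesssim S$. This proves Eq.~(\ref{loc}).

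In the second range, $w_x/Y\lesssim1/M$. By Eqs.~(\ref{buds}) and (\ref{transfer}), for large $L$ the cells with $W_x>L/M$ then typically carry a total weight below $\alpha/2$. Hence $S_\alpha\ge\alpha M/(2L)$, which completes the proof of Eq.~(\ref{ext}). Since $\sum_b|\psi(b)|^2\ge c$ for every eigenstate in $I$, the bound $w_y/Y\gtrsim1/M$ transfers in the same way to the first part of Eq.~(\ref{overlap}).

For its second part, let $H_y$ be the Hamiltonian of the bush of $y$ without its hub. Its mean density of states is at most $Cn$, as above. By Eq.~(\ref{transfer}), the distance from $E_j$ to the spectrum of $H_y$ is $\gtrsim1/n$ for a random cell. The gaps within $I$ add up to at most four, so $E_{j+1}-E_j\lesssim1/N$. In the bush, $\psi_j/\psi_j(y)$ is $(E_j-H_y)^{-1}$ applied to a fixed vector. By the resolvent identity, its relative change from $j$ to $j+1$ is $\lesssim n/N=1/M$. On most cells the two eigenstates are therefore nearly parallel, and both have weight $\gtrsim1/M$. Summing over these cells gives Eq.~(\ref{overlap}).

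Thus a single local rule, started from a fixed seed, produces localized states, NEE states of any dimension $0<D<1$, and ergodic states. The location and exponent of the ergodic transition are exact. The rule was designed to admit a proof, and $q$ must be a large constant. We have not treated the window between Eqs.~(\ref{loc}) and (\ref{ext}), the range $2^d>q^{3/2}$, or the level statistics. The thermodynamic limit of the particular rule of Ref.~\cite{berkovits} also remains undecided. Since Eq.~(\ref{order}) rests on expansion and does not require a tree structure, the expansion of those graphs at large $d$ is a natural place to begin.

\end{document}
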